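\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\Pe}{\Psi^\eps}
\newcommand{\Pa}{\Psi^\eps_{app}}
\newcommand{\Pc}{\Psi^\eps_{cor}}

\title[A global effective mass theorem]{A global effective mass theorem for the bidimensional electron gas with arbitrary confinement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Schr\"odinger--Poisson system for electrons confined to a layer of width $\eps$ under a strong magnetic field parallel to the layer. Delebecque-Fendt and M\'ehats obtained its effective mass limit, locally in time, for smooth even potentials satisfying growth and spectral gap conditions. We prove the limit on every bounded time interval and for every nonnegative, locally integrable potential. The convergence holds in the energy space for finite energy data, and in $L^2$ for data with any positive Sobolev regularity in one variable. Without symmetry, the subbands drift at speeds of order $1/\eps$, and only those with equal speeds stay coupled. For regular data the error is exactly of order $\eps$ or $\eps|\log\eps|$, according to whether the occupied subbands share one speed or not. The main tool is a global a priori estimate that uses only the dispersion along the magnetic field.
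\end{abstract}

\maketitle

\section{Introduction}

\subsection{The singularly perturbed problem}
Electrons trapped in a thin semiconductor layer behave as a planar gas \cite{AFS}. A magnetic field parallel to the layer changes their apparent mass in the direction of the layer orthogonal to the field. Delebecque-Fendt and M\'ehats \cite{DM} derived this effect by letting $\eps\to0$ in the system
\begin{equation}\label{SP}
\begin{split}
i\pa_t\Pe&=\frac1{\eps^2}\Big(-\pa_z^2+V_c(z)+(Bz+\eps D_x)^2\Big)\Pe-\pa_y^2\Pe+\big(K_\eps*|\Pe|^2\big)\Pe,\\
\Pe(0)&=\Psi_0,\qquad K_\eps(X,z)=\frac1{4\pi\sqrt{|X|^2+\eps^2z^2}}.
\end{split}
\end{equation}
Here $X=(x,y)\in\RR^2$, $z\in\RR$, $D_x=-i\pa_x$, $0<\eps\le1$, and $B>0$ is fixed. We refer to \cite{DM} for the physical scaling.

Their main result \cite[Theorem 1.3]{DM} assumes that $V_c$ is smooth and even, lies between $a^2z^2$ and a polynomial at infinity, and satisfies bounds on all its derivatives. It also assumes that the eigenvalues of $-\pa_z^2+B^2z^2+V_c$ obey
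\begin{equation}\label{gap}
E_{p+1}-E_p\ge C(1+p)^{-n_0}.
\end{equation}
It gives convergence in the energy space, with no rate, as long as the limit system has a solution. Global existence for that system is left open in \cite{DM}, except when the inverse effective masses $\alpha_p$ lie between two positive constants. In the present paper we assume only that
\begin{equation}\label{hyp}
V_c\in L^1_{loc}(\RR),\qquad V_c\ge0,
\end{equation}
and we prove global existence, convergence on every bounded time interval, and sharp error estimates.

Some related works should be mentioned. Without magnetic field, the planar limit of the Schr\"odinger--Poisson system and its first order accuracy go back to \cite{BMP}. Local nonlinearities were treated by time averaging in \cite{BCM}, and with magnetic confinement in \cite{FMS}. For the latter model, Kawakami obtained convergence on all bounded intervals by means of conservation laws \cite{K1}, and long time estimates for small data \cite{K2}. Richman and Sparber \cite{RS} proved an $O(\eps)$ error for a planar model with the same singular term as \eqref{SP}, a power nonlinearity and $V_c=0$. Their result holds on the lifespan of the limit equation and relies on parity. In periodic homogenization, large drifts are handled by moving frames \cite{AP}, and \cite[Remark 3.10]{AV} observes that states with different group velocities cannot couple in the limit. We know of no earlier extension of \cite[Theorem 1.3]{DM} itself.

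\subsection{Heuristics}
Let $H=-\pa_z^2+B^2z^2+V_c$ be defined as a quadratic form on
$$Q=\{f\in H^1(\RR):\ zf,\ \sqrt{V_c}f\in L^2(\RR)\},\qquad \|f\|_Q=\|H^{1/2}f\|_{L^2}.$$
Its spectrum is discrete. The eigenvalues are simple, because the Wronskian of two eigenfunctions with the same eigenvalue is constant and integrable. We write them $E_0<E_1<\cdots$, so that $E_p\ge(2p+1)B$, and we choose real normalized eigenfunctions $\chi_p$. Put $\langle f\rangle=\int f\,dz$, $M=2Bz$, and
\begin{equation}\label{coef}
a_{pq}=\langle M\chi_p\chi_q\rangle,\qquad \beta_p=a_{pp},\qquad \alpha_p=1-\sum_{q\ne p}\frac{a_{pq}^2}{E_q-E_p}.
\end{equation}
The series converges since $M\chi_p\in L^2$. By analytic perturbation theory \cite{Kato}, the $p$th eigenvalue of $H(k)=H+kM+k^2$ is
\begin{equation}\label{band}
E_p(k)=E_p+\beta_pk+\alpha_pk^2+O(k^3).
\end{equation}
The first operator in \eqref{SP} is $\eps^{-2}H(\eps D_x)$. Mode $p$ should therefore travel along $x$ with velocity $\beta_p/\eps$. Two modes with different velocities separate at once, and should cease to interact. This suggests the limit system
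\begin{equation}\label{lim}
\begin{split}
i\pa_t\phi_p&=-\alpha_p\pa_x^2\phi_p-\pa_y^2\phi_p+W_p\phi_p,\qquad\phi_p(0)=\langle\Psi_0\chi_p\rangle,\\
W_p&=\frac1{4\pi|X|}*\sum_{q:\,\beta_q=\beta_p}|\phi_q|^2,
\end{split}
\end{equation}
and the approximation
\begin{equation}\label{app}
\Pa(t,X,z)=\sum_pe^{-itE_p/\eps^2}\phi_p\Big(t,x-\frac{\beta_pt}\eps,y\Big)\chi_p(z).
\end{equation}
We also set $\Phi=\sum_p\phi_p\chi_p$. When $V_c$ is even, every $\beta_p$ vanishes and \eqref{lim}, \eqref{app} are the objects of \cite{DM}.

\subsection{Main results}
We denote the $L^2$ norm by $\|\cdot\|$. The energy space $B^1$ and the space $H^s_x$ of functions on $\RR^3$ are defined by
$$\|u\|_{B^1}^2=\|u\|^2+\|\nabla_Xu\|^2+\|H^{1/2}u\|^2,\qquad \|u\|_{H^s_x}=\|(1+D_x^2)^{s/2}u\|.$$
Equations are always understood in Duhamel form.

\begin{theorem}\label{main}
Assume \eqref{hyp}.

\noindent(i) For $\Psi_0\in B^1$, the systems \eqref{SP} and \eqref{lim} have unique solutions $\Pe$ and $\Phi$ in $C([0,\infty),B^1)$. There is a constant $C$, depending only on an upper bound for $\|\Psi_0\|_{H^1_x}$, such that
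$$\|\Pe(t)\|_{B^1}+\|\Phi(t)\|_{B^1}\le\exp(Ce^{Ct})\,\|\Psi_0\|_{B^1}\qquad(t\ge0,\ 0<\eps\le1).$$

\noindent(ii) For every $\Psi_0\in B^1$ and every $T>0$,
$$\lim_{\eps\to0}\|\Pe-\Pa\|_{C([0,T],B^1)}=0.$$

\noindent(iii) Let $s>0$. Both flows extend uniquely to maps $H^s_x\to C([0,\infty),L^2)$ that are, for each $T$, Lipschitz from $L^2$ to $C([0,T],L^2)$ on bounded subsets of $H^s_x$. For every $\Psi_0\in H^s_x$ and every $T>0$,
$$\lim_{\eps\to0}\|\Pe-\Pa\|_{C([0,T],L^2)}=0.$$
\end{theorem}

To describe the error, put $m_p=\|\phi_p(0)\|^2$ and call the mode $p$ \emph{occupied} if $m_p>0$. Let
\begin{equation}\label{theta}
\theta_p^\eps(t)=\frac\eps{4\pi}\sum_{q:\,\beta_q\ne\beta_p}\frac{m_q}{|\beta_p-\beta_q|}\log\Big(1+\frac{|\beta_p-\beta_q|\,t}\eps\Big),
\end{equation}
and let $\Pc$ be the sum \eqref{app} with its $p$th term multiplied by $e^{-i\theta_p^\eps(t)}$. Define the weights
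$$\Lambda_p=1+E_p+\max_{q\ne p}\frac1{|E_p-E_q|}+\max_{q<p,\ \beta_q\ne\beta_p}\frac1{|\beta_p-\beta_q|},$$
where an empty maximum is $0$. Let $\Sigma$ be the space on $\RR^2$ with norm $\sum_{|\nu|\le2}\|X^\nu\phi\|_{H^{5-|\nu|}}$. There are two cases.
\begin{itemize}
\item[(a)] All occupied modes have the same $\beta_p$. Then $\Pc=\Pa$, and we set $Z=H^5(\RR^2)$ and $r(\eps)=\eps$.
\item[(b)] Two occupied modes have different $\beta_p$. We set $Z=\Sigma$ and $r(\eps)=\eps|\log\eps|$.
\end{itemize}

\begin{theorem}[Exact order of the error]\label{rate}
Assume \eqref{hyp}. Let $T>0$ and $0\ne\Psi_0\in B^1$.

\noindent(i) We have $\liminf_{\eps\to0}\eps^{-1}\|\Pe-\Pa\|_{C([0,T],L^2)}>0$.

\noindent(ii) Suppose that
\begin{equation}\label{reg}
\sum_p\Lambda_p^6\,\|\phi_p(0)\|_Z<\infty.
\end{equation}
Then there are $c,C>0$ such that, for all small $\eps$,
\begin{gather}
\|\Pe-\Pc\|_{C([0,T],B^1)}\le C\eps,\label{rate1}\\
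c\,r(\eps)\le\|\Pe-\Pa\|_{C([0,T],L^2)}\le\|\Pe-\Pa\|_{C([0,T],B^1)}\le C\,r(\eps).\label{rate2}
\end{gather}
\end{theorem}

\noindent{\bf Comments on the theorems.}

\smallskip\noindent\emph{1. The setting of \cite{DM}.} Theorem \ref{main}(i) shows that the two maximal times $T_{max}$ and $T_0$ of \cite{DM} are infinite, which settles the questions raised there in Comment 2 and Remark 2.2. If $V_c$ is even and \eqref{gap} holds, then $\Lambda_p\le CE_p^{n_0+1}$. By Cauchy--Schwarz, \eqref{reg} then holds whenever $(1-\Delta_X+H)^{m/2}\Psi_0\in L^2$ with $m=12n_0+19$, and the error is exactly of order $\eps$. For any $V_c$, \eqref{reg} holds if finitely many modes are occupied and their amplitudes are Schwartz functions.

\smallskip\noindent\emph{2. The effective masses.} In \cite{DM} it is asked whether the $\alpha_p$ are always positive. It is also conjectured there that they stay between two positive constants under small perturbations of the harmonic potential. The first answer is no, as one expects from the saddle points known in double quantum wells \cite{Lyo}. The answer to the conjecture depends on the topology.

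\begin{proposition}\label{mass}
Let $a>0$, $\Omega=\sqrt{a^2+B^2}$ and $V_c=a^2z^2+V_1$.

\noindent(i) If $0\le V_1\le\Omega/2$ and $V_1\in W^{2,\infty}$, then for all $p$
$$\Big|\alpha_p-\frac{a^2}{\Omega^2}\Big|\le\frac{B^2}{\Omega^4}\Big(\frac12\|V_1''\|_{L^\infty}+\frac1\Omega\|V_1'\|_{L^\infty}^2\Big).$$

\noindent(ii) For every $\delta>0$ and $A\in\RR$ there is a smooth even $V_1$, constant outside a compact set and with $0\le V_1\le\delta$, such that $\alpha_p=A$ for some $p$.
\end{proposition}

For small $\delta$, the potentials in (ii) satisfy all the hypotheses of \cite[Theorem 1.3]{DM}. Even in that class, therefore, the energy of \eqref{lim} need not be coercive, and a mode may have no dispersion in $x$. Appendix \ref{appmass} proves the proposition and also shows that case (b) occurs.

\smallskip\noindent\emph{3. What is not proved.} Data that are merely in $L^2$ are not covered. Appendix \ref{append} shows that the Lipschitz bound in Theorem \ref{main}(iii) can fail for $s=0$, but we do not know whether convergence can fail. We claim no uniformity as $T\to\infty$. The double exponential and the exponents in \eqref{reg} are not claimed to be optimal.

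\subsection{Scheme of the proof}
\emph{Step 1: global bounds.} The motion along $y$ is free for every $\eps$. It gives a one-dimensional Strichartz estimate with values in $L^2_{x,z}$, of the kind used on product spaces and under partial confinement \cite{TV,ACD}. This norm controls the Coulomb potential up to a logarithm of the regularity in $x$, as in the Brezis--Gallou\"et inequality \cite{BG}. Used directly, that inequality does not exclude blow-up here. The additional observation is that regularity in $x$ can grow only through \emph{differences} of the potential, and these carry no logarithm. This is the subject of Section \ref{sec2}.

\emph{Step 2: an approximate solution.} For data satisfying \eqref{reg}, we correct each $\chi_p$ to second order in $\eps D_x$. The Coulomb tail of the modes that drift away is absorbed in the phase \eqref{theta}, which is an analogue of Dollard's phase \cite{Dol}. The remainder is $O(\eps)$ (Section \ref{sec3}).

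\emph{Step 3: conclusion.} The stability estimates of Step 1 are uniform in $\eps$, so general data are reached by density (Section \ref{sec4}). Only finitely many spectral gaps enter at each stage, and this is why \eqref{gap} is not needed.

The conserved norm \eqref{equiv}, the estimates \eqref{tri} and \eqref{tame}, and the regularization of the data are adapted from \cite{DM}.

\section{The nonlinear analysis}\label{sec2}

We treat \eqref{SP} and \eqref{lim} together. Let $\Pi_p$ be the projector on $\chi_p$. For $\eps\in[0,1]$ put $A_\eps=H(\eps D_x)$, $F_\eps(u)=(K_\eps*|u|^2)u$ and $\cL_\eps=L_\eps-\pa_y^2$, where
$$L_\eps=\eps^{-2}A_\eps\quad(\eps>0),\qquad L_0=\sum_p\alpha_pD_x^2\,\Pi_p.$$
These operators are defined through the Fourier transform in $x$. Each $L_\eps$ is self-adjoint on $L^2(\RR^2_{x,z})$ and commutes with $D_x$ and $A_\eps$. We study
\begin{equation}\label{gen}
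i\pa_tu=\cL_\eps u+F_\eps(u),\qquad u(0)=u_0.
\end{equation}
For $\eps>0$ this is \eqref{SP}. For $\eps=0$ the potential is real and independent of $z$, so every $\|\Pi_pu\|$ is conserved. Call a \emph{class} a set of the form $\{p:\beta_p=\beta\}$. Then \eqref{lim} consists of independent copies of \eqref{gen} with $\eps=0$, one for each class.

For a time interval $I$, set
$$\|u\|_Y=\|u\|_{L^\infty_yL^2_{x,z}},\qquad\|u\|_{S(I)}=\|u\|_{L^\infty(I,L^2)}+\|u\|_{L^4(I,Y)}.$$
The aim of this section is the following result.

\begin{proposition}\label{global}
Let $0<s<1/2$ and $R>0$. There is $C=C(s,R)$ with the following property. Let $\eps\in[0,1]$, and let $u_0,\tilde u_0\in B^1$ have $H^s_x$ norms at most $R$. Then \eqref{gen} has unique solutions $u,\tilde u\in C([0,\infty),B^1)$ with these data, and for all $T>0$
\begin{align}
\|u\|_{C([0,T],B^1)}&\le\exp(Ce^{CT})\|u_0\|_{B^1},\label{g1}\\
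\|u-\tilde u\|_{S([0,T])}&\le\exp(Ce^{CT})\|u_0-\tilde u_0\|.\label{g2}
\end{align}
\end{proposition}

\subsection{Preliminaries}
The norms $\|(Bz+\eps D_x)u\|$ and $\|Bzu\|$ differ by at most $\|\pa_xu\|$. Hence, with absolute constants,
\begin{equation}\label{equiv}
\|u\|_{B^1}\simeq\|u\|+\|\nabla_Xu\|+\|A_\eps^{1/2}u\|.
\end{equation}
The group $e^{-it\cL_\eps}$ preserves the right-hand side, so it is uniformly bounded on $B^1$.

The kernel of $e^{it\pa_y^2}$ is bounded by $|4\pi t|^{-1/2}$. The $TT^*$ argument, for functions of $y$ with values in the Hilbert space $L^2_{x,z}$, gives $\|e^{it\pa_y^2}f\|_{L^4(\RR,Y)}\le C\|f\|$. Moreover $e^{-itL_\eps}$ is an isometry of $Y$. Now let $w$ solve $i\pa_tw=\cL_\eps w+Uw+f$ on $I=[t_0,t_1]$, with $U$ real and $\int_I\|U\|_{L^\infty}dt\le1$. The $L^2$ identity and Minkowski's inequality in Duhamel's formula give
\begin{equation}\label{stri}
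\begin{split}
\|w\|_{L^\infty(I,L^2)}&\le\|w(t_0)\|+\|f\|_{L^1(I,L^2)},\\
\|w\|_{S(I)}&\le C\big(\|w(t_0)\|+\|f\|_{L^1(I,L^2)}\big),
\end{split}
\end{equation}
with an absolute constant $C$.

We next recall the fixed-time estimate of \cite[Appendix B]{DM}. We have $|K_\eps*f|\le K_0*\langle|f|\rangle$, where the last convolution is in $\RR^2$. The inequalities of H\"older and Hardy--Littlewood--Sobolev give
\begin{equation}\label{HLS}
\|K_0*g\|_{L^\infty(\RR^2)}\le C\|g\|_{L^1\cap L^3},\qquad\|K_0*g\|_{L^3(\RR^2)}\le C\|g\|_{L^{6/5}}.
\end{equation}
Since $H^1(\RR^3)\subset L^r_XL^2_z$ for $2\le r<\infty$, the function $V=K_\eps*(uv)$ satisfies
$$\|V\|_{L^\infty}+\|\nabla V\|_{L^3_XL^\infty_z}\le C\|u\|_{H^1}\|v\|_{H^1}.$$
Using $w\in L^6_XL^2_z$ for the term $w\nabla V$, we obtain
\begin{equation}\label{tri}
\|(K_\eps*(uv))\,w\|_{B^1}\le C\|u\|_{B^1}\|v\|_{B^1}\|w\|_{B^1}.
\end{equation}
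Thus \eqref{gen} has a unique maximal solution in $C([0,T^*),B^1)$. Its $L^2$ norm is conserved, and its $B^1$ norm is unbounded if $T^*<\infty$. Gronwall's lemma and \eqref{tri} also give the following.

\begin{lemma}\label{stab}
Let $\eps\in[0,1]$. Let $u$ solve \eqref{gen} and let $\tilde u$ solve $i\pa_t\tilde u=\cL_\eps\tilde u+F_\eps(\tilde u)+f$. If both are bounded by $R$ in $C([0,T],B^1)$, then
$$\|u-\tilde u\|_{C([0,T],B^1)}\le C(R,T)\big(\|u(0)-\tilde u(0)\|_{B^1}+\|f\|_{L^1([0,T],B^1)}\big).$$
\end{lemma}

\subsection{Space-time estimates for the potential}
Fix $0<s<1/2$, and let $\delta_hu=u(x+h,y,z)-u(x,y,z)$. Below, $\lambda$ runs over $2^{\mathbb Z}$. We measure concentration in $x$ by
$$\mu_u(\lambda)=\operatorname*{ess\,sup}_{y}\ \sup_{x}\ \|u(\cdot,y,\cdot)\|_{L^2((x,x+\lambda)\times\RR)}\le\|u\|_Y,$$
and we set
\begin{gather*}
[u]=\sup_{h\ne0}\frac{\|\delta_hu\|}{|h|^s},\qquad[u]_{S(I)}=\sup_{h\ne0}\frac{\|\delta_hu\|_{S(I)}}{|h|^s},\\
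\|u\|_{G(I)}=\|u\|_{S(I)}+\sum_{\lambda\le1}\|\mu_u(\lambda)\|_{L^4(I)}.
\end{gather*}
Note that $[u]\le2\|u\|_{H^s_x}$.

\begin{lemma}\label{coul}
For $\eps\in[0,1]$ and $|I|\le1$, with $C$ depending only on $s$,
\begin{align}
\int_I\|K_\eps*(uv)\|_{L^\infty}dt&\le C|I|^{1/2}\|u\|_{G(I)}\|v\|_{S(I)},\label{c1}\\
\|u\|_{G(I)}&\le C\big(1+\|u\|_{S(I)}\big)\log\big(e+[u]_{S(I)}\big),\label{c2}\\
\int_I\|\delta_h(K_\eps*|u|^2)\|_{L^\infty}dt&\le C|I|^{1/2}|h|^s\|u\|_{S(I)}[u]_{S(I)}.\label{c3}
\end{align}
\end{lemma}

\begin{proof}
Cauchy--Schwarz in $(x',z)$, followed by integration in $y'$, gives
\begin{equation}\label{disc}
\int_{|X'-X|\le\lambda}\langle|uv|\rangle\,dX'\le C\lambda\,\mu_u(\lambda)\|v\|_Y.
\end{equation}
Split the convolution into the annuli $\lambda/2<|X-X'|\le\lambda$ with $\lambda\le1$, and the region $|X-X'|>1$. Since $K_\eps\le K_0$,
$$\|K_\eps*(uv)\|_{L^\infty}\le C\|u\|\|v\|+C\|v\|_Y\sum_{\lambda\le1}\mu_u(\lambda).$$
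H\"older's inequality in time gives \eqref{c1}.

Next, fix $y$, and let $b_1,b_2$ be the norms of $u(\cdot,y,\cdot)$ on two adjacent strips of width $\lambda$. Then $|b_1-b_2|\le\|\delta_\lambda u\|_Y$ and $\sqrt2\,b_1\le(b_1^2+b_2^2)^{1/2}+|b_1-b_2|$. Hence
$$\sqrt2\,\mu_u(\lambda)\le\mu_u(2\lambda)+\|\delta_\lambda u\|_Y.$$
Iteration gives $\mu_u(\lambda)\le\sum_{j\ge0}2^{-j/2}\|\delta_{2^j\lambda}u\|_Y$. As $s<1/2$, it follows that
\begin{equation}\label{morrey}
\|\mu_u(\lambda)\|_{L^4(I)}\le\min\big(\|u\|_{S(I)},\,C\lambda^s[u]_{S(I)}\big).
\end{equation}
To get \eqref{c2}, use the second bound when $\lambda^s(e+[u]_{S(I)})\le1$ and the first bound otherwise.

Finally, $|\delta_hK_\eps(X,z)|\le C|h||X|^{-2}$ for $|X|>2|h|$. For $|X|\le2|h|$ we estimate the two kernels separately, each on the disc of radius $3|h|$ around its singularity. Applying \eqref{disc} on dyadic annuli yields
$$\|\delta_h(K_\eps*|u|^2)\|_{L^\infty}\le C\|u\|_Y\sum_\lambda\min\Big(1,\frac{|h|}\lambda\Big)\mu_u(\lambda).$$
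Now \eqref{c3} follows from \eqref{morrey} and $\sum_\lambda\min(1,|h|/\lambda)\lambda^s\le C|h|^s$.
\end{proof}

\subsection{Proof of Proposition \ref{global}}
Let $T<T^*$ and $V=K_\eps*|u|^2$. Constants depend only on $s$ and $R$.

\smallskip\noindent\emph{Step 1: a bound in $G([0,T])$.} Let $\eta\in(0,1)$ be a small constant, chosen below. Cut $[0,T]$ into consecutive intervals $I_j=[t_j,t_{j+1}]$, $0\le j\le J$, such that
$$\int_{I_j}\big(1+\|V\|_{L^\infty}\big)dt\le\eta,\qquad\text{with equality for }j<J.$$
By \eqref{stri}, $\|u\|_{S(I_j)}\le C$. The quantity $[u]_{S(I_j)}$ is finite, because
$$\|\delta_hu\|_Y^2\le2\|\delta_hu\|\,\|\pa_y\delta_hu\|\le C\min(1,|h|)\|u\|_{H^1}^2.$$
The function $\delta_hu$ solves
$$i\pa_t\delta_hu=\cL_\eps\delta_hu+V(x+h,y,z)\,\delta_hu+(\delta_hV)u.$$
Put $N_j=e+[u(t_j)]$. From \eqref{stri} and \eqref{c3},
$$[u]_{S(I_j)}\le CN_j+C|I_j|^{1/2}[u]_{S(I_j)},\qquad N_{j+1}\le N_j+C|I_j|^{1/2}[u]_{S(I_j)}.$$
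Since $|I_j|\le\eta$, we can fix $\eta$ so that the first inequality gives $[u]_{S(I_j)}\le CN_j$. Write $\ell_j=\log N_j\ge1$. The second inequality and \eqref{c2} then give
\begin{equation}\label{ell}
\ell_{j+1}\le\ell_j+C|I_j|^{1/2},\qquad\|u\|_{G(I_j)}\le C\ell_j.
\end{equation}
For $j<J$, \eqref{c1} and the definition of $I_j$ imply
\begin{equation}\label{length}
\eta\le C|I_j|^{1/2}\ell_j,\qquad\text{hence}\qquad|I_j|^{1/2}\le C\ell_j|I_j|.
\end{equation}
Inserting this in \eqref{ell}, we find $\ell_{j+1}\le(1+C|I_j|)\ell_j$. Therefore $\ell_j\le Ce^{CT}$ for all $j\le J$. By \eqref{length}, the intervals with $j<J$ have length at least $C^{-1}e^{-CT}$, so $J\le Ce^{CT}$. Summing the second bound in \eqref{ell}, we obtain
\begin{equation}\label{Gamma}
1+\|u\|_{G([0,T])}\le\Gamma:=Ce^{CT}.
\end{equation}

\smallskip\noindent\emph{Step 2: the energy norm.} For $I=[t_0,t_1]\subset[0,T]$ with $|I|\le1$, let
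$$\mathcal N_I=\|u\|_{S(I)}+\|\nabla_Xu\|_{S(I)}+\|A_\eps^{1/2}u\|_{S(I)}.$$
This is finite by \eqref{stri}, since $F_\eps(u)\in C(I,B^1)$. It also dominates $\|\pa_zu\|_{S(I)}$, because $A_\eps\ge-\pa_z^2$ on $L^2_{x,z}$. We have
$$\|F_\eps(u)\|_{B^1}\le C\|V\|_{L^\infty}\|u\|_{B^1}+C\|\nabla V\|_{L^\infty}\|u\|,\qquad\nabla V=2\operatorname{Re}K_\eps*(u\nabla\bar u).$$
The operators $\nabla_X$ and $A_\eps^{1/2}$ commute with $\cL_\eps$. So \eqref{equiv}, \eqref{stri} and \eqref{c1} give
$$\mathcal N_I\le C\|u(t_0)\|_{B^1}+C|I|^{1/2}\Gamma^2\mathcal N_I.$$
On an interval of length $c\Gamma^{-4}$, with $c$ small, the $B^1$ norm thus grows by at most a constant factor. Iterating proves \eqref{g1}, and with it $T^*=\infty$.

\smallskip\noindent\emph{Step 3: differences.} With $w=u-\tilde u$,
\begin{equation}\label{diff}
F_\eps(u)-F_\eps(\tilde u)=Vw+\big(K_\eps*(\bar uw+\tilde u\bar w)\big)\tilde u.
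\end{equation}
Both solutions satisfy \eqref{Gamma}. By \eqref{stri} and \eqref{c1},
$$\|w\|_{S(I)}\le C\|w(t_0)\|+C|I|^{1/2}\Gamma^2\|w\|_{S(I)}.$$
The same iteration gives \eqref{g2}.\qed

\section{Second order expansion}\label{sec3}

In this section $T$ is fixed and $\Psi_0$ satisfies \eqref{reg}. By Proposition \ref{global}, applied to each class, the functions $\phi_p$ are globally defined. Constants may depend on $B$, $T$ and $\Psi_0$, but not on $p$ or $\eps$.

\begin{proposition}\label{cons}
There is $u^\eps\in C([0,T],B^1)$ solving $i\pa_tu^\eps=\cL_\eps u^\eps+F_\eps(u^\eps)+f^\eps$, with
$$\|u^\eps-\Pc\|_{C([0,T],B^1)}+\|f^\eps\|_{L^1([0,T],B^1)}\le C\eps.$$
\end{proposition}

We will often use that $\|f(z)g(X)\|_{B^1}\le C\|f\|_Q\|g\|_{H^1}$.

\subsection{Quasimodes}
We first check that
\begin{equation}\label{M}
\|Mf\|\le2\|f\|_Q\quad(f\in Q),\qquad\|Mf\|_Q\le C\|Hf\|\quad(f\in D(H)).
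\end{equation}
The first bound holds because $H\ge B^2z^2$. For the second, let $\zeta=\max(-n,\min(z,n))$. Then
$$\|\zeta f\|_Q^2=\operatorname{Re}(Hf,\zeta^2f)+\|\zeta'f\|^2\le B^{-1}\|Hf\|\,\|\zeta f\|_Q+B^{-2}\|Hf\|^2,$$
and we let $n\to\infty$.

Let $\cR_p=(H-E_p)^{-1}(1-\Pi_p)$, and define
\begin{align*}
\chi_p^1&=-\cR_pM\chi_p,&\chi_p^2&=-\cR_p(M-\beta_p)\chi_p^1,\\
r_p^3&=(M-\beta_p)\chi_p^2+(1-\alpha_p)\chi_p^1,&r_p^4&=(1-\alpha_p)\chi_p^2.
\end{align*}
The superscripts are indices. We have $\langle\chi_p^1\chi_p\rangle=0$ and, by \eqref{coef}, $\langle M\chi_p^1\chi_p\rangle=\alpha_p-1$. Comparing powers of $k$ gives
\begin{equation}\label{quasi}
\big(H(k)-E_p-\beta_pk-\alpha_pk^2\big)\big(\chi_p+k\chi_p^1+k^2\chi_p^2\big)=k^3r_p^3+k^4r_p^4.
\end{equation}
The definition of $\Lambda_p$ gives $\|H^\sigma\cR_p\|\le\Lambda_p^{1+\sigma}$ for $\sigma=0,\frac12,1$. With \eqref{M} we obtain, in turn,
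\begin{gather*}
|\beta_p|\le C\Lambda_p^{1/2},\qquad|\alpha_p|\le C\Lambda_p^2,\qquad\|H^\sigma\chi_p^1\|\le C\Lambda_p^{3/2+\sigma},\qquad\|H^\sigma\chi_p^2\|\le C\Lambda_p^{3+\sigma}.
\end{gather*}
Using \eqref{M} once more,
\begin{equation}\label{qb}
\|\chi_p^1\|_Q+\|\chi_p^2\|_Q+\|r_p^3\|_Q+\|r_p^4\|_Q\le C\Lambda_p^6.
\end{equation}

\subsection{Regularity for the limit system}

\begin{lemma}\label{prop}
For $t\in[0,T]$ and $0\le k\le5$, multiplication by $W_p(t)$ is bounded on $H^k(\RR^2)$, uniformly in $p$ and $t$. Moreover $\phi_p\in C([0,T],H^5)$ and
$$\|\phi_p(t)\|_{H^5}\le C\|\phi_p(0)\|_{H^5},\qquad\|\phi_p(t)\|_\Sigma\le C\Lambda_p^4\|\phi_p(0)\|_\Sigma,$$
the last bound being asserted when its right-hand side is finite.
\end{lemma}

\begin{proof}
Here $H^k$ refers to the variable $X$, with values in $\mathbb C$ or $L^2_z$. Let $u$ be the component of $\Phi$ on one class, and let $W=K_0*\langle|u|^2\rangle$. By Leibniz's rule and \eqref{HLS}, for $|\nu|\ge1$,
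$$\|\pa^\nu W\|_{L^3}\le C\sum_{i+j=|\nu|-1}\|u\|_{H^{i+1}}\|u\|_{H^{j+1}}.$$
Together with $\|W\|_{L^\infty}\le C\|u\|_{H^1}^2$ and $H^1\subset L^6$, this gives for $k\ge1$
\begin{equation}\label{tame}
\|W\psi\|_{H^k}\le C\sum_{i+j+l=k-1}\|u\|_{H^{i+1}}\|u\|_{H^{j+1}}\|\psi\|_{H^{l+1}}.
\end{equation}
By interpolation, $\|Wu\|_{H^5}\le C\|u\|_{H^1}^2\|u\|_{H^5}$. Hence \eqref{g1} and Gronwall's lemma bound $u$ in $C([0,T],H^5)$, uniformly over the classes. The multiplier bound now follows from \eqref{tame}. The $H^5$ bound follows from the linear equation for $\phi_p$.

The free group of that equation preserves $\Sigma$, and $W_p$ is a multiplier of $\Sigma$. So $\phi_p$ stays in $\Sigma$ if it starts there. For $|\nu|=1,2$, the function $X^\nu\phi_p$ solves the same equation with source $[X^\nu,-\alpha_p\pa_x^2-\pa_y^2]\phi_p$. The $H^{5-|\nu|}$ norm of the source is at most
$$C(1+|\alpha_p|)\sum_{|\nu'|<|\nu|}\|X^{\nu'}\phi_p\|_{H^{5-|\nu'|}}.$$
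Two applications of Gronwall's lemma give the factor $(1+|\alpha_p|)^2\le C\Lambda_p^4$.
\end{proof}

\subsection{Proof of Proposition \ref{cons}}
We need two expansions of the Coulomb potential, which are proved in Appendix \ref{appker}.

\begin{lemma}\label{ker}
(i) If $u=\sum_pv_p(X)\chi_p(z)$, then
$$\|F_\eps(u)-F_0(u)\|_{B^1}\le C\eps\Big(\sum_p\Lambda_p\|v_p\|_{H^3}\Big)^3.$$
(ii) For $\phi,\psi\in\Sigma$ and $d\in\RR$,
$$\Big\|\Big((K_0*|\psi|^2)(x+d,y)-\frac{\|\psi\|^2}{4\pi(1+|d|)}\Big)\phi\Big\|_{H^1}\le\frac{C\|\psi\|_\Sigma^2\|\phi\|_\Sigma}{(1+|d|)^2}.$$
\end{lemma}

Write $\Pc=\sum_pv_p\chi_p$. By \eqref{lim},
$$i\pa_tv_p=\Big(\frac{E_p}{\eps^2}+\frac{\beta_p}\eps D_x+\alpha_pD_x^2-\pa_y^2\Big)v_p+U_pv_p,$$
where
$$U_p=W_p\Big(t,x-\frac{\beta_pt}\eps,y\Big)+\dot\theta_p^\eps(t),\qquad0\le\dot\theta_p^\eps\le\frac{\|\Psi_0\|^2}{4\pi}.$$
Define
$$J_pv=\chi_pv+\eps\chi_p^1D_xv+\eps^2\chi_p^2D_x^2v,\qquad u^\eps=\sum_pJ_pv_p.$$
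Lemma \ref{prop}, \eqref{qb} and \eqref{reg} show that the series converges in $C([0,T],B^1)$, and that $u^\eps-\Pc=O(\eps)$ in that space. By \eqref{quasi} with $k=\eps D_x$,
$$(i\pa_t-\cL_\eps)J_pv_p=J_p(U_pv_p)-\eps\,r_p^3D_x^3v_p-\eps^2r_p^4D_x^4v_p.$$
The right-hand side differs from $\chi_pU_pv_p$ by at most $C\eps\Lambda_p^6\|\phi_p(0)\|_{H^5}$ in $B^1$. The Duhamel formulas can therefore be summed over $p$. Also, \eqref{tri} and Lemma \ref{ker}(i) give $F_\eps(u^\eps)=F_0(\Pc)+O(\eps)$ in $B^1$. Since $\langle|\Pc|^2\rangle=\sum_q|v_q|^2$, we conclude that, up to $O(\eps)$ in $C([0,T],B^1)$, the remainder $f^\eps$ equals
$$\sum_p\ \sum_{q:\,\beta_q\ne\beta_p}\Big(\frac{m_q}{4\pi(1+|d_{pq}|)}-K_0*|v_q|^2\Big)v_p\chi_p,\qquad d_{pq}=\frac{(\beta_p-\beta_q)t}\eps.$$
In case (a) this sum vanishes. In case (b), we apply Lemma \ref{ker}(ii) in the frame moving with mode $p$, with $\phi=\phi_p(t)$, $\psi=\phi_q(t)$ and $d=d_{pq}$. We have
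$$\int_0^T\frac{dt}{(1+|d_{pq}|)^2}\le\frac\eps{|\beta_p-\beta_q|}\le\eps\Lambda_p\Lambda_q.$$
By Lemma \ref{prop}, the $L^1([0,T],B^1)$ norm of the sum is at most
$$C\eps\sum_p\Lambda_p^{11/2}\|\phi_p(0)\|_\Sigma\sum_q\Lambda_q^9\|\phi_q(0)\|_\Sigma^2,$$
which is $O(\eps)$ by \eqref{reg}.\qed

\section{Proof of the main theorems}\label{sec4}

\noindent\emph{Step 1: Theorem \ref{main}(i).} For \eqref{SP} this is Proposition \ref{global} with $s=1/4$. For \eqref{lim}, apply that proposition to each class. The classes are orthogonal in $L^2$, in $H^s_x$ and in $B^1$, and one constant serves for all of them. We may therefore add the squares of the estimates \eqref{g1}. Continuity in time follows by dominated convergence. In the same way, \eqref{g2} (with the $C([0,T],L^2)$ norm on the left) and Lemma \ref{stab} (with $f=0$) hold for the full system \eqref{lim}.

\smallskip\noindent\emph{Step 2: upper bounds in Theorem \ref{rate}(ii).} Proposition \ref{cons} and Lemma \ref{stab} give \eqref{rate1}. In case (a), this is the upper bound in \eqref{rate2}. In case (b), use $\log(1+\gamma T/\eps)\le\gamma T+|\log\eps|$ for $\gamma>0$. For $\eps\le1/2$ and $t\le T$ this gives
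\begin{equation}\label{thb}
0\le\theta_p^\eps(t)\le\frac\eps{4\pi}\sum_qm_q\big(T+\Lambda_p\Lambda_q|\log\eps|\big)\le C\Lambda_p\,\eps|\log\eps|.
\end{equation}
Hence $\Pc-\Pa=O(\eps|\log\eps|)$ in $C([0,T],B^1)$, and the upper bound follows again.

\smallskip\noindent\emph{Step 3: Theorem \ref{main}(ii).} Let $\delta\in(0,1)$. Choose $\widetilde\Psi_0$ with finitely many occupied modes and Schwartz amplitudes, such that $\|\Psi_0-\widetilde\Psi_0\|_{B^1}\le\delta$. For each $t$, the map $\Phi(t)\mapsto\Pa(t)$ is a linear isometry of $B^1$ and of $L^2$. By Step 1 and Lemma \ref{stab},
$$\|\Pe-\widetilde\Psi^\eps\|_{C([0,T],B^1)}+\|\Pa-\widetilde\Psi^\eps_{app}\|_{C([0,T],B^1)}\le C\delta,$$
with $C$ independent of $\eps$ and $\delta$. Step 2 applies to $\widetilde\Psi_0$. Therefore
$$\limsup_{\eps\to0}\|\Pe-\Pa\|_{C([0,T],B^1)}\le C\delta,$$
and $\delta$ is arbitrary.

\smallskip\noindent\emph{Step 4: Theorem \ref{main}(iii).} We may assume $s<1/2$. The spectral truncations of $\Psi_0$ with respect to $-\Delta_X+H$ belong to $B^1$, are bounded in $H^s_x$, and converge to $\Psi_0$ in $L^2$. By \eqref{g2} both flows extend as stated, with Lipschitz constants independent of $\eps$. The convergence follows from (ii) as in Step 3, with \eqref{g2} in place of Lemma \ref{stab}.

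The extensions are genuine solutions. Indeed, \eqref{Gamma} passes to the limit by Fatou's lemma, and then \eqref{diff} and \eqref{c1} show that the nonlinear terms converge in $L^1([0,T],L^2)$. The argument following \eqref{diff} shows that \eqref{gen} has no other solution in $C([0,T],L^2)$ with finite $G([0,T])$ norm.

\smallskip\noindent\emph{Step 5: Theorem \ref{rate}(i).} Fix $q$, and set
$$g_q^\eps(\tau)=\eps^{-1}e^{i\tau E_q}\big\langle(\Pe-\Pa)(\eps^2\tau)\,\chi_q\big\rangle.$$
Project \eqref{SP} on $\chi_q$ and use \eqref{lim} and Step 1. For bounded $\tau$ we find, in $H^{-1}(\RR^2)$,
$$i\pa_\tau g_q^\eps=e^{i\tau E_q}D_x\Big(\big\langle\Pe(\eps^2\tau)\,M\chi_q\big\rangle-\beta_q\big\langle\Pa(\eps^2\tau)\,\chi_q\big\rangle\Big)+O(\eps).$$
By \eqref{app}, $\Pa(\eps^2\tau)\to e^{-i\tau H}\Psi_0$ in $L^2$, locally uniformly in $\tau$. By Step 3 the same is true of $\Pe(\eps^2\tau)$. As $g_q^\eps(0)=0$, we obtain in $H^{-1}$
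$$ig_q^\eps(\tau)\longrightarrow\int_0^\tau\sum_{p\ne q}a_{pq}\,e^{i\sigma(E_q-E_p)}D_x\phi_p(0)\,d\sigma.$$
The series converges absolutely by Cauchy--Schwarz.

Suppose that the lower limit in (i) is zero. Then these integrals vanish for all $\tau\ge0$ and all $q$, and so do the integrands. The frequencies $E_q-E_p$ are distinct, so taking mean values in $\sigma$ gives $a_{pq}D_x\phi_p(0)=0$ whenever $p\ne q$. Multiplication by $z$ has no eigenfunction, so for each $p$ some $a_{pq}$ with $q\ne p$ is nonzero. Thus $\Psi_0=0$, a contradiction.

\smallskip\noindent\emph{Step 6: the lower bound in \eqref{rate2}.} In case (a) it follows from Step 5. In case (b), take occupied modes $p,q$ with $\beta_p\ne\beta_q$. The term $q$ in \eqref{theta} gives $\theta_p^\eps(T)\ge c\,\eps|\log\eps|$ for small $\eps$, while $\theta_p^\eps(T)\to0$ by \eqref{thb}. Hence
$$\|(\Pc-\Pa)(T)\|\ge m_p^{1/2}\big|e^{-i\theta_p^\eps(T)}-1\big|\ge c'\eps|\log\eps|.$$
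Together with \eqref{rate1}, this completes the proof.\qed

\appendix

\section{Proof of Lemma \ref{ker}}\label{appker}

(i) In polar coordinates one computes
$$\int_{\RR^2}|K_\eps-K_0|\,dX=\frac{\eps|z|}2,\qquad\int_{\RR^2}|\pa_zK_\eps|\,dX=\frac\eps2\quad(z\ne0).$$
Let $N=\sum_p\Lambda_p\|v_p\|_{H^3}$ and $g(z)=\|u(\cdot,z)\|_{W^{1,\infty}(\RR^2)}$. By \eqref{M} and $H^3\subset W^{1,\infty}$,
$$\|(1+|z|)g\|_{L^2}+\|u\|_{B^1}+\|zu\|_{B^1}\le CN.$$
The function $V=(K_\eps-K_0)*|u|^2$ satisfies
$$|V|+|\nabla_XV|\le C\eps\int|z-z'|\,g(z')^2dz'\le C\eps(1+|z|)N^2,\qquad|\pa_zV|\le C\eps N^2.$$
Thus $\|Vu\|_{B^1}\le C\eps N^2(\|u\|_{B^1}+\|zu\|_{B^1})\le C\eps N^3$.

(ii) Put $\omega(X)=1+|X|$. Since $\big||X-X'|-\omega(X)\big|\le\omega(X')$,
$$\Big|\frac1{|X-X'|}-\frac1{\omega(X)}\Big|\le\frac{\omega(X')}{\omega(X)|X-X'|}\le\frac{\omega(X')^2}{\omega(X)^2}\Big(1+\frac1{|X-X'|}\Big).$$
The second inequality comes from using the first one to bound $|X-X'|^{-1}$. By \eqref{HLS},
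$$\Big|K_0*f-\frac{\int f}{4\pi\omega}\Big|\le C\omega^{-2}\|\omega^2f\|_{L^1\cap L^3}.$$
Apply this to $f=|\psi|^2$, and to $f=\nabla|\psi|^2$, whose integral is zero. In both cases the last norm is at most $C\|\psi\|_\Sigma^2$. With $X_d=(x+d,y)$ we also have
$$\frac1{\omega(X_d)}\le\frac{\omega(X)}{1+|d|},\qquad\Big|\frac1{\omega(X_d)}-\frac1{1+|d|}\Big|\le\frac{\omega(X)^2}{(1+|d|)^2}.$$
So the factor multiplying $\phi$ in (ii), and its gradient, are bounded by $C\omega(X)^2(1+|d|)^{-2}\|\psi\|_\Sigma^2$. The claim follows since $\|\omega^2\phi\|+\|\omega^2\nabla\phi\|\le C\|\phi\|_\Sigma$.\qed

\section{Proof of Proposition \ref{mass}}\label{appmass}

Let $H_0=-\pa_z^2+\Omega^2z^2$, with eigenvalues $e_p=(2p+1)\Omega$ and real normalized eigenfunctions $h_p$. Put $b=B/\Omega^2$. A translation in $z$ turns $H(k)$ into
\begin{equation}\label{shift}
H_0+V_1(z-bk)+\frac{a^2}{\Omega^2}k^2.
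\end{equation}

(i) By the min-max principle, replacing $V_1(z-bk)$ with $V_1-bkV_1'$ moves each eigenvalue by at most $\frac12b^2k^2\|V_1''\|_{L^\infty}$. The gaps of $H=H_0+V_1$ are at least $\Omega$. Hence the coefficient of $k^2$ in the $p$th eigenvalue of $H-bkV_1'$ has modulus at most $b^2\|V_1'\|_{L^\infty}^2/\Omega$. Comparison with \eqref{band} gives (i).

(ii) Adding a constant to $V_1$ does not change $\alpha_p$. We may therefore work with $V_1=\kappa U$, where $U\in C_c^\infty$ is real and $|U|\le1$, and write $\alpha_p(\kappa)$.

\smallskip\noindent\emph{Step 1: a bound for complex $\kappa$.} For $|\kappa|\le\Omega/2$, the resolvent of $H_0+\kappa U$ has norm at most $2/\Omega$ on the circle $|\zeta-e_p|=\Omega$. The enclosed eigenvalue lies within $\Omega/2$ of $e_p$. By their contour integral formulas, the rank one projector $\Pi(\kappa)$ and the reduced resolvent $\cR(\kappa)$ are holomorphic, with norms at most $2$ and $4/\Omega$. Also $\|H_0\Pi(\kappa)\|\le Ce_p$, so $\|M\Pi(\kappa)\|^2\le Ce_p$. Hence
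$$\alpha_p(\kappa)=1-\operatorname{Tr}\big((M\Pi(\bar\kappa))^*\,\cR(\kappa)\,M\Pi(\kappa)\big)$$
is holomorphic and bounded by $Ce_p$, with $C$ independent of $p$ and $U$. By Cauchy's estimate,
\begin{equation}\label{cauchy}
|\alpha_p(\kappa)-\alpha_p(0)-\kappa\alpha_p'(0)|\le Ce_p|\kappa|^2\qquad(|\kappa|\le\Omega/4).
\end{equation}

\smallskip\noindent\emph{Step 2: the first derivative.} The eigenvalue $E_p(k)$ is jointly analytic in $(k,\kappa)$ near the origin. By \eqref{shift}, its $\kappa$-derivative at $\kappa=0$ is $\int U(z)h_p(z+bk)^2dz$. Thus
\begin{equation}\label{der}
\beta_p'(0)=b\int U\,(h_p^2)'\,dz,\qquad\alpha_p'(0)=\frac{b^2}2\int U\,(h_p^2)''\,dz.
\end{equation}
We claim that $\|(h_p^2)''\|_{L^1}\ge e_p/(24\pi^2)$ for large $p$. Since $\int\Omega^2z^2h_p^2=e_p/2$, the set $\{\Omega^2z^2\le3e_p/4\}$ carries at least one third of the mass of $h_p^2$. For large $p$, we can cover it by adjacent closed intervals $I$ of length $\pi(8/e_p)^{1/2}$, all contained in $\{\Omega^2z^2\le7e_p/8\}$. By Sturm's comparison theorem, each $I$ contains a zero of $h_p$, which is a double zero of $h_p^2$. Hence $\int_Ih_p^2\le|I|^2\int_I|(h_p^2)''|$, and summing proves the claim.

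\smallskip\noindent\emph{Step 3: conclusion.} For each large $p$, choose an even $U$ close to the sign of $(h_p^2)''$, so that $\alpha_p'(0)\ge ce_p$ with $c$ independent of $p$. By \eqref{cauchy}, there is $\kappa_0\in(0,\delta/2]$, independent of $p$, such that
$$\pm\big(\alpha_p(\pm\kappa_0)-a^2/\Omega^2\big)\ge c\kappa_0e_p/2.$$
For $p$ large enough, the intermediate value theorem gives $\kappa\in[-\kappa_0,\kappa_0]$ with $\alpha_p(\kappa)=A$. We take $V_1=\kappa U+\delta/2$.\qed

\smallskip
Since $(h_0^2)'\ne(h_1^2)'$, the first formula in \eqref{der} shows that $\beta_0\ne\beta_1$ for a suitable non-even $U$ and small $\kappa\ne0$. So case (b) of Theorem \ref{rate} does occur.

\section{The endpoint $s=0$}\label{append}

Suppose that $\alpha_p=0$ for some $p$, as happens for $V_c=0$ and for the potentials of Proposition \ref{mass}(ii) with $A=0$. We show that, for any $T>0$, the flow of \eqref{lim} is not Lipschitz from $L^2$ to $C([0,T],L^2)$ on smooth data of unit mass.

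Occupy only the mode $p$, with $\phi(0)=h^{-1/2}f(x/h)g(y)$. Here $f,g\in C_c^\infty(0,1)$ have unit $L^2$ norm and $h\to0$. By Lemma \ref{prop}, $\phi$ stays in $\Sigma$. It also stays supported in $0\le x\le h$, because $\int|\phi|^2dy$ is conserved.

Assume the Lipschitz bound. Applying it to $\phi$ and its translates in $y$ gives $\|\pa_y\phi(t)\|\le C$ on $[0,T]$, uniformly in $h$. Then also $\|y\phi(t)\|\le C$. The density $n(t,y)=\int|\phi|^2dx$ has unit mass and bounded second moment, and $\sqrt n$ is bounded in $H^1(\RR)$. Hence, for each $t$, we have $n\ge c$ on some interval of length $c$, with $c>0$ independent of $t$ and $h$. The virial identity in $y$ now gives
\begin{align*}
\frac d{dt}\operatorname{Im}\int y\,\bar\phi\,\pa_y\phi\,dX&=2\|\pa_y\phi\|^2+\frac1{8\pi}\iint\frac{(y-y')^2}{|X-X'|^3}|\phi(X)|^2|\phi(X')|^2dX\,dX'\\
&\ge c'\iint_{|y-y'|\ge h}\frac{n(y)n(y')}{|y-y'|}\,dy\,dy'\ge c''|\log h|
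\end{align*}
for small $h$. The differentiated quantity is bounded uniformly in $h$, so integrating over $[0,T]$ gives a contradiction.

\end{document}
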